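# A diagonal proof that a closed subset of ${}^\kappa\kappa$ need not be a continuous image of ${}^\kappa\kappa$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lücke and Schlicht proved that if $\kappa=\kappa^{<\kappa}$ is uncountable, then some non-empty closed subset of ${}^\kappa\kappa$ is not a continuous image of ${}^\kappa\kappa$. We prove this in a few lines by applying Cantor's diagonal argument to the set of order-preserving maps from ${}^{<\kappa}\kappa$ to $\omega$. The same argument shows that no space of weight at most $\kappa$ maps continuously onto every non-empty closed subset of ${}^\kappa\kappa$.

## 1. Introduction

Throughout, $\kappa$ is an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. In particular, $\kappa$ is regular. Let $S={}^{<\kappa}\kappa$ be the set of functions $s\colon\alpha\to\kappa$ with $\alpha<\kappa$. The generalized Baire space is the set ${}^\kappa\kappa$ with the basic open sets
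$$N_s=\{x\in{}^\kappa\kappa : s\subseteq x\},\qquad s\in S.$$

Every non-empty closed subset of the classical Baire space ${}^\omega\omega$ is a continuous image of ${}^\omega\omega$. The main theorem of Lücke and Schlicht [4, Theorem 1.5] says that this fails at $\kappa$.

**Theorem 1** (Lücke–Schlicht). *Let $\kappa$ be an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. There is a non-empty closed subset of ${}^\kappa\kappa$ that is not a continuous image of ${}^\kappa\kappa$.*

### Previous work

The proof in [4, §2] uses the closed set $W$ of codes for well-orders of $\kappa$. It has three stages.

1. A continuous image of ${}^\kappa\kappa$ is represented by a ${<}\kappa$-closed set of pairs of sequences (Lemma 2.2).
2. That set is converted into a ${<}\kappa$-closed tree without end nodes that has the same projection (Lemma 2.3).
3. If such a tree projects onto $W$, suprema of ranks are attached to its nodes. Repeated use of the pigeonhole principle at $\kappa^+$ then gives an infinite descending sequence in a well-order (Lemma 2.4).

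This is the only earlier proof of the full theorem that I know of. The same argument is used in [5, §3], and the recent paper [3] quotes the theorem from [4]. Other examples are known under additional hypotheses: after adding a Cohen real [4, §7], or from suitable Kurepa trees [5].

The weaker statement that some non-empty closed set is not a *retract* of ${}^\kappa\kappa$ has a short proof, using the sequences with finitely many zeros [4, Proposition 1.4] (see also [6]).

### What is new

Section 2 proves Theorem 1 directly from the definitions, using a different closed set $M$. For each continuous map into $M$, one explicit formula gives a point outside its range. The proof needs no representation of continuous images by trees, no ranks, no use of $\kappa^+$, and no auxiliary lemma.

The method is Cantor's diagonal argument [1]. The idea of playing continuity against a count that must stay finite appears in the non-retract example just mentioned.

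Section 3 contains two complements, neither of which is needed for Theorem 1. The first replaces the domain ${}^\kappa\kappa$ by an arbitrary space of weight at most $\kappa$, a strengthening that appears to be new. The second recovers the original example $W$. The results of [4] on injective images and forcing are not treated here.

## 2. Proof of Theorem 1

Since $|S|=\kappa$, we may fix a bijection between $S$ and $\kappa$ and regard functions $w\colon S\to\kappa$ as points of ${}^\kappa\kappa$. Each coordinate map $w\mapsto w(s)$ is then locally constant. Let
$$M=\{\,w\colon S\to\omega \;:\; w(s)\le w(t)\text{ whenever }s\subseteq t\,\}.$$
This set contains the zero function. It is closed, because $w\notin M$ is always witnessed by one or two coordinates of $w$.

Let $x\mapsto f_x$ be a continuous map from ${}^\kappa\kappa$ to $M$. Define $d\colon S\to\omega$ by
$$d(s)=1+\min\{\,f_y(s) : y\in N_s\,\}.$$
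If $s\subseteq t$, then $N_t\subseteq N_s$ and $f_y(s)\le f_y(t)$ for all $y$, so $d(s)\le d(t)$. Thus $d\in M$.

Now fix $x\in{}^\kappa\kappa$. The sequence $\langle f_x(x{\restriction}\alpha):\alpha<\kappa\rangle$ of natural numbers is non-decreasing and $\operatorname{cf}\kappa>\omega$, so it has a largest value $n$. Choose $s\in S$ with $s\subseteq x$ and $f_x(s)=n$. By continuity, there is $t\in S$ with $s\subseteq t\subseteq x$ such that $f_y(s)=n$ for all $y\in N_t$. Hence $f_y(t)\ge n$ for all $y\in N_t$, and so
$$d(t)>n\ge f_x(t).$$
Thus $d\ne f_x$ for every $x$, and the map is not onto $M$. $\qquad\blacksquare$

**Remark.** The diagonal argument uses only that $\operatorname{cf}\kappa>\omega$ and that each function $y\mapsto f_y(s)$ is locally constant. So it also applies when $M$ has the coarser topology of pointwise convergence. Beyond regularity, the hypothesis $\kappa^{<\kappa}=\kappa$ serves only to place $M$ inside ${}^\kappa\kappa$. Some assumption on cardinal arithmetic is necessary in Theorem 1, as noted in [5, §1].

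## 3. Two complements

### Arbitrary domains

The proof in [4] depends on the fact that a decreasing sequence of basic open subsets of ${}^\kappa\kappa$ of length $\omega$ has non-empty intersection. The proof above looks only at neighbourhoods of one point at a time, so it needs no such property of the domain.

**Theorem 2.** *For every topological space $X$ with a base of size at most $\kappa$, there is a non-empty closed subset of ${}^\kappa\kappa$ that is not a continuous image of $X$.*

*Proof.* Let $\mathcal B$ be the family of non-empty countable intersections of members of the base. Then $|\mathcal B|\le\kappa^{\aleph_0}=\kappa$. Identify $\mathcal B$ with a subset of $\kappa$, and extend functions on $\mathcal B$ by zero to all of $\kappa$. As before,
$$M_X=\{\,w\colon\mathcal B\to\omega \;:\; w(U)\le w(V)\text{ whenever }U\supseteq V\,\}$$
is a non-empty closed subset of ${}^\kappa\kappa$. Given a continuous map $x\mapsto f_x$ from $X$ to $M_X$, the function
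$$d(U)=1+\min\{f_y(U):y\in U\}$$
again belongs to $M_X$.

Fix $x\in X$. The numbers $f_x(U)$ with $x\in U\in\mathcal B$ are bounded. Otherwise there would be sets $U_k\in\mathcal B$ containing $x$ with $f_x(U_k)\ge k$, and the value of $f_x$ at $\bigcap_k U_k\in\mathcal B$ would exceed every natural number.

Choose $U\in\mathcal B$ containing $x$ so that $n=f_x(U)$ is as large as possible. By continuity, $x$ has a basic neighbourhood $O$ such that $f_y(U)=n$ for all $y\in O$. Then $V=U\cap O$ belongs to $\mathcal B$ and contains $x$, and $f_y(V)\ge n$ for all $y\in V$. Therefore $d(V)>n\ge f_x(V)$, so $d\neq f_x$. $\qquad\blacksquare$

In particular, no closed subset of ${}^\kappa\kappa$ maps continuously onto all non-empty closed subsets. In contrast, Coskey and Schlicht [2] showed that the class of strong $\kappa$-Choquet spaces of weight at most $\kappa$ has a surjectively universal member.

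### The set of well-orders

Let $W\subseteq{}^\kappa\kappa$ be the set of characteristic functions of well-orders of $\kappa$, where $\kappa\times\kappa$ is identified with $\kappa$ by a pairing function.

**Proposition 3.** *The set $M$ is a continuous image of $W$. Consequently $W$ is not a continuous image of ${}^\kappa\kappa$.*

*Proof.* Using a bijection, regard the members of $W$ as well-orders $\prec$ of $S\times\omega$. Given $\prec$ and $s\in S$, let $p(s)$ be the $\prec$-least pair $(u,n)$ with $u\subseteq s$. If $s\subseteq t$, then $p(t)\preceq p(s)$. Since $\prec$ has no infinite descending sequence, the set $\{p(s):s\subseteq t\}$ is finite for each $t\in S$. Let $w_\prec(t)$ be the largest second coordinate of a pair in this set. The set grows with $t$, so $w_\prec\in M$.

The value $w_\prec(t)$ depends only on the restriction of $\prec$ to $\{u\in S:u\subseteq t\}\times\omega$, a set of size less than $\kappa$. Since $\kappa$ is regular, the map ${\prec}\mapsto w_\prec$ is continuous.

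To see that it is onto, fix $w\in M$ and put
$$J=\{u\in S : w(v)<w(u)\text{ for every proper initial segment }v\text{ of }u\}.$$
There is no infinite sequence $u_0\subsetneq u_1\subsetneq\cdots$ in $J$, since $w$ could take no finite value at its union. So reverse inclusion is well-founded on $J$ and extends to a well-order of $J$. Order the pairs $(u,w(u))$ with $u\in J$ accordingly, and put all other members of $S\times\omega$ after them, in any well-order. Call the result $\prec$.

Given $s\in S$, let $u$ be the shortest initial segment of $s$ with $w(u)=w(s)$. Then $u$ is the longest initial segment of $s$ that lies in $J$, so $p(s)=(u,w(s))$. Hence $w_\prec(t)=\max\{w(s):s\subseteq t\}=w(t)$ for all $t\in S$.

Finally, a continuous map from ${}^\kappa\kappa$ onto $W$ would now give one onto $M$, which Section 2 rules out. $\qquad\blacksquare$

Lücke and Schlicht also show that $W$ is a continuous image of ${}^\kappa(\kappa^+)$ [4, Lemma 6.1 and Proposition 1.3]. By Proposition 3, so is $M$. Thus $M$, like $W$, separates the continuous images of ${}^\kappa\kappa$ from those of ${}^\kappa(\kappa^+)$.
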